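\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{parameterizationtheorem}[theorem]{Parameterization Theorem}
\newtheorem{cablingtheorem}[theorem]{Unique Cabling Sequence Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TT}{\widetilde{\mathcal{T}}}

\begin{document}

\title{A short proof of the parameterization of knot tunnels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 57K10; Secondary 57K20}

\keywords{knot, link, tunnel, cabling, wave, primitive disk}

\begin{abstract}
Cho and McCullough showed that every tunnel of a tunnel number~$1$ knot in
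$S^3$ arises from a unique sequence of cabling constructions, and so
classified the tunnels by sequences of rational and binary parameters. We
give a short, self-contained proof. It rests on two counts in the genus-$2$
Heegaard surface, one of endpoints of arcs and one of signs of crossings. It
needs no contractibility theorem for disk complexes, no theory of primitive
elements of free groups, and no prior knowledge of the Goeritz group. The
versions for links and for orientation-reversing equivalence follow as well.
\end{abstract}

\maketitle

\section*{Introduction}

S. Cho and D. McCullough \cite{CM} arranged the tunnels of all tunnel
number~$1$ knots along a tree, and read from it a complete numerical
invariant of tunnels. Their proof draws on earlier theories of the disk
complex and of the genus-$2$ Goeritz group. In this paper we obtain their
theorem directly from elementary facts about curves on surfaces.

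Seen from a pair of disks that cut a genus-$2$ handlebody into a ball, every
other nonseparating disk has a \emph{direction}, which is a disk in that
ball. Disjoint disks have the same direction, and this makes the pairs and
triples of disks into a tree. Seen from a standard pair in $S^3$, a primitive
disk has a primitive direction, and this gives the tree of tunnels a single
root. The rest is a matter of following paths in a tree.

Section~\ref{sec:context} compares the argument with earlier ones, and
section~\ref{sec:summary} states the results. The proof begins in
section~\ref{sec:slopes}.

\section{Context of the proof}
\label{sec:context}

The theorems proved here, and the trees and slopes used to state them, are
due to Cho and McCullough. The proof in \cite{CM} has four main inputs.
\begin{enumerate}
\item The complex of nonseparating disks, and the links of its vertices, are
contractible (McCullough \cite{McC}; see also \cite{Cho}).
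\item The primitive pairs and triples span a connected graph. This is a form
of the theorem of L. Goeritz \cite{Goeritz} and M. Scharlemann \cite{Sch},
for which see also \cite{PP}. The simplest earlier proof that we know is
Cho's \cite{Cho}. He shows that surgery preserves primitivity, by proving
that a certain word is cyclically reduced and applying a criterion for
primitive elements of the free group of rank~$2$.
\item A primitive pair has a unique dual pair \cite[Lemma~2.2]{Cho}, whose
existence is a case of a theorem of C. Gordon \cite{Gordon}. The stabilizer
of a primitive pair has known generators (E. Akbas \cite{Akbas}; see also
\cite{Cho}).
\item Certain $2$-bridge knots are nontrivial. This identifies the primitive
disks disjoint from a primitive pair.
\end{enumerate}
We assume none of these. In place of~(1) there is a short induction,
lemma~\ref{lem:path}. One count of signs, lemma~\ref{lem:signs}, does the
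work of both~(2) and~(4). Dual pairs are then carried along the tree from one
pair to the next, so their existence is a consequence of the argument. Their
uniqueness and the stabilizers in~(3) are never needed.

Several of the ideas we use are older. Lemma~\ref{lem:waves}, on waves in
genus~$2$, is well known; see H. Masur \cite[section~4]{Masur}, Scharlemann
and A. Thompson \cite[section~2]{ST}, and U. Hamenst\"adt and S. Hensel
\cite[section~4]{HH}. Hamenst\"adt and Hensel use it to show that a closely
related graph of pants decompositions is a tree. The device of following the
slope of a wave along a sequence of disjoint disks appears in \cite{CM}
itself, where it is applied after the main theorem to identify the
Scharlemann-Thompson invariant. The statement of lemma~\ref{lem:signs} is
essentially the main case of \cite[Theorem~2.3]{Cho}, and we follow Cho in
comparing a wave with the dual disks. The first step of its proof is a
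geometric counterpart of the algebraic criterion he uses, in the spirit of
J. H. C. Whitehead's cut vertex argument \cite{Whitehead}. As far as we know,
the count that finishes that proof is new, as is the way of dispensing
with~(3) and~(4).

\section{Statement of the results}
\label{sec:summary}

Let $S^3=H\cup W$ be the standard genus-$2$ Heegaard splitting. The
\emph{Goeritz group} $\G$ consists of the isotopy classes of
orientation-preserving homeomorphisms of $(S^3,H)$. A \emph{disk} is an
isotopy class of essential disks. It lies in $H$ and is nonseparating unless
we say otherwise.

As in \cite{CM}, a \emph{tunnel} is a $\G$-orbit of disks. Cutting $H$ along
a disk $\tau$ leaves a solid torus, whose core $K_\tau$ is the knot, and
$\tau$ is the cocore of the tunnel. (Waldhausen's theorem \cite{Wald}, that
the Heegaard splitting of $S^3$ of each genus is unique up to isotopy,
identifies this with the usual definition. It plays no other part.) A disk of
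$W$ is \emph{dual} to $\tau$ if their boundaries cross exactly once, and
$\tau$ is \emph{primitive} if it has a dual disk.

A \emph{pair} or \emph{triple} is a set of two or three distinct, disjoint
disks. It is \emph{primitive} if all its disks are. Let $\TT$ be the graph
with a vertex for each pair and each triple, and an edge for each inclusion
of a pair in a triple. A path without backtracking from a pair to a triple
has the form
\begin{equation}
\mu_0,\ \mu_0\cup\{\tau_0\},\ \mu_1,\ \mu_1\cup\{\tau_1\},\ \ldots,\
\mu_n,\ \mu_n\cup\{\tau_n\},
\label{eq:path}
\end{equation}
where for $i\geq 1$ the pair $\mu_i$ comes from $\mu_{i-1}$ by replacing one
disk $\sigma_i$ with $\tau_{i-1}$, and $\tau_i\neq\sigma_i$.

We will show that $\T=\TT/\G$ is a tree, that the primitive disks form one
tunnel, and that the primitive triples form one vertex $\theta_0$ of $\T$.
The \emph{principal path} of a tunnel $\tau$ is the path in $\T$ from
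$\theta_0$ to the nearest vertex represented by a pair or triple containing
$\tau$; this vertex turns out to be unique. The slopes and simple slopes in
the next statement are those of \cite{CM}. They are defined in
sections~\ref{sec:slopes} and~\ref{sec:primitive}, and fractions are always in
lowest terms.

\begin{parameterizationtheorem}[Cho-McCullough]
Give the primitive tunnel the single parameter $m_0=[0]\in\Q/\Z$. For any
other tunnel, lift its principal path to $\TT$, write the vertices after the
first as in~\eqref{eq:path}, and let
\begin{enumerate}
\item $m_0=[p_0/q_0]\in\Q/\Z$ be the simple slope of $\tau_0$;
\item $m_i=q_i/p_i\in\Q$ be the $(\mu_i;\sigma_i)$-slope of $\tau_i$, for
$1\leq i\leq n$;
\item $s_i=0$ if $\mu_i\cap\mu_{i-1}=\mu_{i-1}\cap\mu_{i-2}$, and $s_i=1$
otherwise, for $2\leq i\leq n$.
\end{enumerate}
The parameters do not depend on the lift. They define a bijection from the
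set of tunnels onto the set of all sequences
\[
\big(([p_0/q_0],q_1/p_1,\ldots,q_n/p_n),(s_2,\ldots,s_n)\big),
\qquad n\geq 0,
\]
with entries in $\Q/\Z$, $\Q$ and $\{0,1\}$ as above, in which every $q_i$ is
odd and $[p_0/q_0]\neq[0]$ when $n\geq 1$.
\label{thm:parameterization}
\end{parameterizationtheorem}

The last restriction is implicit in \cite{CM}, where the simple slope of a
nonprimitive disk is nonzero. The geometric form of the theorem uses the
cabling construction, which we recall in section~\ref{sec:cabling}.

\begin{cablingtheorem}[Cho-McCullough]
A tunnel of a nontrivial knot is produced from the tunnel of the trivial knot
by exactly one sequence of cablings, the one that follows its principal path.
\label{thm:cabling}
\end{cablingtheorem}

Section~\ref{sec:slopes} fixes conventions. Sections~\ref{sec:waves}
and~\ref{sec:tree} define directions and show that $\TT$ is a tree.
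Section~\ref{sec:primitive}, on primitive disks, contains the main step. The
two theorems are deduced in sections~\ref{sec:parameterization}
and~\ref{sec:cabling}, and section~\ref{sec:links} treats links and mirror
images.

\section{Slope disks and slope coordinates}
\label{sec:slopes}

Give $S=\partial H$ its boundary orientation and a hyperbolic metric. A disk
of $H$ or $W$ is determined by its boundary, and we use one letter for the
disk and for the geodesic representing that boundary. Geodesics meet
minimally. So do two simple geodesic arcs in a subsurface with geodesic
boundary, provided that no boundary circle meets both of them. For such
standard facts about curves, see \cite[chapters~1--3]{FM}.

A pair $\mu=\{\lambda,\rho\}$ cuts $H$ into a ball, and cuts $S$ into a
four-holed sphere $\Sigma$ with boundary circles $\lambda^\pm$ and
$\rho^\pm$. Each essential nonperipheral simple closed curve in $\Sigma$
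bounds a possibly separating disk in $H$. If the curve separates $\lambda^+$
from $\lambda^-$, and hence $\rho^+$ from $\rho^-$, then the disk is
nonseparating and is called a \emph{slope disk} of $\mu$. Otherwise it is a
\emph{separating slope disk}.

Recall that these curves correspond, naturally under homeomorphisms, to the
indivisible vectors $\pm v$ of an oriented lattice of rank~$2$. The curves
$v$ and $w$ meet in $2|\det(v,w)|$ points, and they divide the four boundary
circles in the same way exactly when $v\equiv w\pmod 2$. The Dehn twist about
$v$ sends $w$ to $w\pm2\det(v,w)v$.

Fix a slope disk $\sigma$ of $\mu$. The separating slope disks that meet
$\sigma$ in two points form one family $w+2k\sigma$, $k\in\Z$, an orbit of
the twist about $\sigma$. Each of them cuts $H$ into two solid tori whose
cores pass once through $\sigma$. Twisting $k$ times about $\sigma$ changes
the linking number of these cores in $S^3$ by $\pm k$. So exactly one member
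of the family gives linking number zero. Call it $\sigma^0$.

\begin{definition}
Choose signs so that $(\sigma^0,\sigma)$ is a positive basis of the lattice.
The \emph{$(\mu;\sigma)$-slope} of the curve $\pm(p\sigma^0+q\sigma)$ is
$q/p\in\Q\cup\{\infty\}$.
\end{definition}

This is a bijection from the slope disks of $\mu$ other than $\sigma$ to the
rationals with odd numerator, and from the separating slope disks to those
with even numerator. Elements of $\G$ preserve linking numbers and the
orientation of $S$, so they preserve slopes.

\section{Waves and directions}
\label{sec:waves}

This section does not use the embedding in $S^3$, so it applies to $W$ as
well as to $H$. Fix a pair $\mu$.

A \emph{wave} is an essential arc $\omega$ in $\Sigma$ with both ends on one
boundary circle, its \emph{base}. It cuts $\Sigma$ into an annulus and a pair
of pants, and it \emph{encloses} the boundary circle of $\Sigma$ contained in
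the annulus. Up to isotopy, just one essential nonperipheral curve of
$\Sigma$ misses $\omega$. We call it the \emph{curve of $\omega$}. It runs
parallel to $\omega$ and to an arc of the base, and separates the base and
the enclosed circle from the other two circles. A wave that misses $\omega$
and has a different base also misses this curve. Thus \emph{disjoint waves
with different bases have the same curve}.

\begin{lemma}
Let $D\notin\mu$ be a disk. The disks $\lambda,\rho$ of $\mu$ and their sides
can be labeled so that one of the following holds.
\begin{enumerate}
\item[(a)] $D$ is a slope disk, separating $\lambda^+\cup\rho^+$ from
$\lambda^-\cup\rho^-$.
\item[(b)] $D\cap\Sigma$ contains a wave based at $\lambda^+$ enclosing
$\rho^+$, and a wave based at $\lambda^-$ enclosing $\rho^-$.
\end{enumerate}
In either case, an arc in $\Sigma-D$ from a copy of $\lambda$ to a copy of
$\rho$ joins $\lambda^+$ to $\rho^+$ or $\lambda^-$ to $\rho^-$.
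\label{lem:waves}
\end{lemma}

\begin{proof}
If $D$ misses $\mu$ we have~(a). Otherwise, make the disks meet in arcs. An
outermost arc in $D$ cuts off a subarc of its boundary that is a wave, based
at $\lambda^+$ say. Every arc of $D\cap\Sigma$ that starts on the enclosed
circle must end on $\lambda^+$, so the enclosed circle carries fewer
endpoints than $\lambda^+$. It is therefore not $\lambda^-$, and we label it
$\rho^+$.

Put $a=|D\cap\lambda|$ and $b=|D\cap\rho|$. At most $a-b-2$ arcs join
$\lambda^-$ to $\lambda^+$, at most $b$ join it to $\rho^-$, and none join it
to $\rho^+$. Since $\lambda^-$ carries $a$ endpoints, it is the base of a
wave. The two waves have the same curve, so the second encloses $\rho^-$.
This is~(b). The last assertion is immediate from~(a) and~(b).
\end{proof}

\begin{definition}
The \emph{direction} $d_\mu(D)$ is $D$ in case~(a), and is the common curve
of the two waves in case~(b).
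\end{definition}

The direction is a nonseparating slope disk of $\mu$. In case~(b) it is the
curve of every wave in $D\cap\Sigma$, since any base differs from $\lambda^+$
or from $\lambda^-$.

\begin{lemma}
If $D,E\notin\mu$ are disjoint disks, then $d_\mu(D)=d_\mu(E)$.
\label{lem:disjoint}
\end{lemma}

\begin{proof}
Distinct slope disks intersect, so we may assume that $D$ has waves. If $E$
is a slope disk, it misses them and so is their curve. If not,
lemma~\ref{lem:waves} provides a wave of $D$ and a wave of $E$ with different
bases.
\end{proof}

\section{The tree $\TT$}
\label{sec:tree}

\begin{lemma}
In a path~\eqref{eq:path} without backtracking, $\tau_n\notin\mu_0$ and
$d_{\mu_0}(\tau_n)=\tau_0$.
\label{lem:path}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The subpath starting
at $\mu_1$ gives $\tau_n\notin\mu_1$ and
\[
d_{\mu_1}(\tau_n)=\tau_1\neq\sigma_1=d_{\mu_1}(\sigma_1).
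\]
So $\tau_n$ is not in $\mu_1\cup\{\sigma_1\}$, which contains $\mu_0$. Since
$\tau_n$ is disjoint from $\tau_{n-1}$, lemma~\ref{lem:disjoint} and
induction give $d_{\mu_0}(\tau_n)=d_{\mu_0}(\tau_{n-1})=\tau_0$.
\end{proof}

\begin{theorem}
The graph $\TT$ is a tree. For each disk $D$, the vertices containing $D$
span a subtree $\TT_D$. If $\mu$ is a pair and $D\notin\mu$, then the path
from $\mu$ to any vertex of $\TT_D$ goes first to $\mu\cup\{d_\mu(D)\}$.
\label{thm:tree}
\end{theorem}

\begin{proof}
We join two pairs $\mu=\{\lambda,\rho\}$ and $\nu$ by induction on their
number of crossings. If there are none, $\mu\cup\nu$ is a pair or a triple.
Otherwise some $D\in\nu$ has a wave, based at $\lambda^+$ say. Then
$d_\mu(D)$ runs parallel to this wave and to an arc of $\lambda$, so it
crosses $\nu$ fewer times than $\lambda$ does. We pass from $\mu$ through
$\mu\cup\{d_\mu(D)\}$ to $\{d_\mu(D),\rho\}$ and apply induction. Thus $\TT$
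is connected. An embedded cycle would give a path~\eqref{eq:path} with
$\mu_0\subset\mu_n\cup\{\tau_n\}$ and $\mu_0\neq\mu_n$. Then
$\tau_n\in\mu_0$, contrary to lemma~\ref{lem:path}.

For the last assertion, stop the path at its first vertex containing $D$. It
then has the form~\eqref{eq:path} with $\tau_n=D$, and lemma~\ref{lem:path}
applies. Finally, if the path between two vertices containing $D$ had a
vertex without $D$, it would pass through a pair without $D$. Both halves of
the path would leave that pair by the same edge, which is impossible.
\end{proof}

\section{Primitive disks and simple slopes}
\label{sec:primitive}

Call a pair $\{\lambda,\rho\}$ \emph{standard} if there is a pair
$\{\lambda',\rho'\}$ in $W$ such that $\lambda'$ is dual to $\lambda$ and
misses $\rho$, while $\rho'$ is dual to $\rho$ and misses $\lambda$. The
usual diagram of the standard splitting shows such a pair.

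\begin{lemma}
Let $\pi'$ be dual to $\pi$. Then some disk $\lambda$ of $H$ misses
$\pi\cup\pi'$, and for every such $\lambda$ the pair $\{\lambda,\pi\}$ is
standard. In particular, every primitive disk misses some nonseparating disk
of $W$.
\label{lem:dual}
\end{lemma}

\begin{proof}
The complement in $S$ of a neighborhood of $\pi\cup\pi'$ is a one-holed torus
$T$. Two copies of $\pi$, banded together along $\pi'$, form a separating
disk in $H$ with boundary $\partial T$. It cuts off a solid torus with a
meridian $\lambda$ in $T$. Symmetrically, $T$ contains the boundary
$\lambda'$ of a nonseparating disk of $W$. For any disk $\lambda$ with
boundary in $T$, the Heegaard diagram $\{\lambda,\pi\}$, $\{\lambda',\pi'\}$
gives $H_1(S^3)\cong\Z/(\lambda\cdot\lambda')$. So
$\lambda\cdot\lambda'=\pm1$, and in a one-holed torus this means that the
curves cross once.
\end{proof}

Fix a standard pair $\mu=\{\lambda,\rho\}$, with $\mu'=\{\lambda',\rho'\}$ as
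in the definition. Let $c$ be the geodesic boundary of the one-holed torus
around $\lambda\cup\lambda'$. It is a separating slope disk of both $\mu$ and
$\mu'$. It cuts $\Sigma$ into pairs of pants $P_\lambda$ and $P_\rho$. In
$P_\lambda$ the curve $\lambda'$ appears as an arc from $\lambda^+$ to
$\lambda^-$, and similarly for $\rho'$ in $P_\rho$. A pair of pants has only
one isotopy class of essential arcs from a given boundary circle to itself,
so:
\begin{itemize}
\item[$(*)$] A simple geodesic arc in $P_\lambda$ (or $P_\rho$) with both
ends on $c$ crosses $\lambda'$ (or $\rho'$) exactly once.
\end{itemize}

Suppose that a slope disk $\pi$ of $\mu$ meets $c$ in two points. By~$(*)$,
the curves
\begin{equation}
\lambda,\ \lambda',\ \pi,\ \rho',\ \rho
\label{eq:chain}
\end{equation}
form a \emph{chain}: consecutive ones cross once, and the others are
disjoint. So $\pi$ is primitive. Since $\lambda$ misses $\pi\cup\rho'$ and
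$\rho$ misses $\pi\cup\lambda'$, lemma~\ref{lem:dual} shows that \emph{all
three pairs in $\mu\cup\{\pi\}$ are standard}.

\begin{lemma}
If $D\notin\mu$ is primitive, then $d_\mu(D)$ meets $c$ in two points.
\label{lem:signs}
\end{lemma}

\begin{proof}
Orient $D$. We first choose positive directions for crossing $\lambda'$ and
$\rho'$ so that \emph{whenever $D$ crosses one of them and next crosses the
other, the two crossings have the same sign}. By lemma~\ref{lem:dual}, $D$
misses a nonseparating disk $E$ of $W$. If $E\in\mu'$, any choice will do.
Otherwise, apply lemma~\ref{lem:waves} to $E$ and $\mu'$ in $W$. It labels
the sides so that each passage of $D$ between $\lambda'$ and $\rho'$ joins
the two $+$ sides or the two $-$ sides. Count a crossing of $\lambda'$ as
positive when it goes toward the $+$ side, and a crossing of $\rho'$ as
positive when it goes toward the $-$ side. This choice has the required
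property.

Now let $\omega$ be $D$ if $D$ is a slope disk of $\mu$. Otherwise let it be
a wave of $D\cap\Sigma$ from lemma~\ref{lem:waves}(b), based at $\lambda^+$
say. In either case $\omega$ separates $\rho^+$ from $\rho^-$ in $\Sigma$.
The arc $\rho'$ joins these circles, so \emph{the signs of the crossings of
$\omega$ with $\rho'$ add up to $\pm1$}.

The curve $c$ cuts $\omega$ into arcs lying alternately in $P_\lambda$ and
$P_\rho$. If $\omega$ is a wave, discard the two end arcs, which lie in
$P_\lambda$ and so miss $\rho'$. By~$(*)$, what remains crosses $\rho'$ and
$\lambda'$ alternately, once in each arc. So all these crossings have the
same sign, and $\omega$ crosses $\rho'$ only once. It therefore has only one
arc in $P_\rho$, and meets $c$ in two points. Since $\lambda^+$ misses $c$,
the curve $d_\mu(D)$ meets $c$ in at most two points, and in exactly two
because $d_\mu(D)\neq c$.
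\end{proof}

In particular, the primitive slope disks of $\mu$ are exactly those that meet
$c$ in two points, and the direction of a primitive disk is primitive.

\begin{theorem}
Every primitive pair is standard, and the primitive pairs and triples span a
subtree $\TT_0$ of $\TT$. The group $\G$ is transitive on ordered primitive
triples, and every primitive disk or pair lies in a primitive triple.
\label{thm:primitive}
\end{theorem}

\begin{proof}
Let $\mu$ be a standard pair and $v\neq\mu$ a primitive vertex. Choose
$D\in v-\mu$. By theorem~\ref{thm:tree}, the path from $\mu$ to $v$ goes
first to $\mu\cup\{d_\mu(D)\}$. By lemma~\ref{lem:signs} and the paragraph
before it, this triple is primitive and its three pairs are standard. Either
the triple is $v$, or the path continues to a standard pair nearer to $v$. By
induction, every vertex of the path is primitive and every pair on it is
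standard. This proves the first sentence.

It follows that each ordered primitive triple $(\lambda,\rho,\pi)$ extends to
a chain~\eqref{eq:chain}. A neighborhood of a chain is a plumbing of five
annuli in a row, so the neighborhoods of any two chains are related by an
orientation-preserving homeomorphism matching the curves in order. Such a
neighborhood has genus~$2$, so its complement in $S$ consists of disks, and
the homeomorphism extends over $S$. It takes a pair of $H$ to a pair of $H$,
and a pair of $W$ to a pair of $W$. Hence it extends over both handlebodies,
giving an element of $\G$.

Finally, a primitive disk lies in a standard pair by lemma~\ref{lem:dual},
and a standard pair has slope disks that meet $c$ in two points.
\end{proof}

\begin{proposition}
Let $\tau$ be a slope disk of a primitive pair $\mu$. As $\pi$ ranges over
the primitive slope disks of $\mu$, the reciprocal of the $(\mu;\pi)$-slope
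of $\tau$ ranges over one full coset of $\Z$ in $\Q$. This coset is $\Z$
exactly when $\tau$ is primitive.
\label{prop:simple}
\end{proposition}

\begin{proof}
The pair $\mu$ is standard, and $c$ bounds disks in both $H$ and $W$. These
form a sphere separating the two solid tori into which $c$ cuts $H$, so their
cores have linking number zero. Thus $\pi^0=c$ for every primitive slope disk
$\pi$. If $(c,\pi)$ is a positive basis, then the primitive slope disks are
the $\pi+kc$ with $k\in\Z$. Both assertions follow from
$pc+q\pi=(p-kq)c+q(\pi+kc)$.
\end{proof}

\begin{definition}
This coset $[p/q]\in\Q/\Z$ is the \emph{simple slope} of $\tau$.
\end{definition}

Simple slopes are preserved by $\G$, because slopes are. Every $[p/q]$ with
$q$ odd occurs.

\section{Principal paths and the parameterization}
\label{sec:parameterization}

\begin{definition}
A \emph{cabling path} is a path~\eqref{eq:path} without backtracking in which
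$\mu_0$ is primitive and $\tau_0$ is not.
\end{definition}

\begin{proposition}
The quotient $\T$ is a tree. Sending a cabling path to its last disk $\tau_n$
is a $\G$-equivariant bijection from cabling paths to nonprimitive disks. The
lifts of the principal path of a nonprimitive tunnel $\tau$, with their
initial vertices omitted, are the cabling paths whose last disks represent
$\tau$.
\label{prop:principal}
\end{proposition}

\begin{proof}
For a nonprimitive disk $\tau$, the subtrees $\TT_0$ and $\TT_\tau$ are
disjoint, so there is a unique shortest path from the first to the second. It
starts at a pair, since all neighbors of a primitive triple are primitive. It
ends at a triple, since all neighbors of a pair containing $\tau$ contain
$\tau$. So it is a cabling path with $\tau_n=\tau$. Conversely, the last disk
$\tau_n$ of a cabling path is nonprimitive, because its direction
$d_{\mu_0}(\tau_n)=\tau_0$ is. The first edge of the path leaves $\TT_0$ and
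the last enters $\TT_{\tau_n}$, so it is the shortest path between them. This
gives the bijection, which is clearly equivariant.

Let the \emph{height} of a vertex be its distance from $\TT_0$, which is
preserved by $\G$. Each vertex of positive height has exactly one edge
leading down, and these are all the edges outside $\TT_0$. The same is then
true in $\T$, where the image of $\TT_0$ is a single edge by
theorem~\ref{thm:primitive}. So $\T$ is a tree.

The end of the cabling path of $\tau$ is the unique lowest vertex of
$\TT_\tau$. Hence the principal path consists of the edge $\TT_0/\G$ followed
by the image of the cabling path. A lift of this image is determined by its
top vertex, so it is a $\G$-translate of the cabling path.
\end{proof}

\begin{proof}[Proof of the Parameterization
Theorem~\ref{thm:parameterization}]
The primitive disks form one tunnel, by theorem~\ref{thm:primitive}. By
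proposition~\ref{prop:principal}, the other tunnels correspond to the
$\G$-orbits of cabling paths. The parameters of a cabling path are
$\G$-invariant, every $q_i$ is odd, and $m_0\neq[0]$. We must show that each
such sequence of parameters belongs to exactly one orbit.

Given the sequence, let $r$ be the representative of $m_0$ with $0<r<1$. From
an ordered primitive triple $(\lambda,\rho,\pi)$, build a path as follows.
Put $\mu_0=\{\lambda,\rho\}$, and let $\tau_0$ have $(\mu_0;\pi)$-slope
$1/r$. If $n\geq1$, put $\sigma_1=\rho$. For $i\geq2$, the value of $s_i$
specifies which disk of $\mu_{i-1}$ is $\sigma_i$. For each $i\geq 1$, the
choice of $\sigma_i$ determines $\mu_i$, and $m_i$ then specifies exactly one
slope disk $\tau_i\neq\sigma_i$ of $\mu_i$. The result is a cabling path with
the given parameters.

Every cabling path with these parameters arises in this way: order $\mu_0$ so
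that $\rho=\sigma_1$ if $n\geq 1$, and choose $\pi$ by
proposition~\ref{prop:simple}. The construction is $\G$-equivariant, and $\G$
is transitive on ordered primitive triples. So these paths form one orbit.
\end{proof}

\section{Cabling sequences}
\label{sec:cabling}

We recall the construction of \cite{CM}. A triple $\mu\cup\{\tau\}$ is dual
to a $\theta$-curve spine of $H$. The two arcs dual to $\mu$ form $K_\tau$,
and the third is a tunnel arc. Write $(\mu;\tau)$ for this knot with its
tunnel arc. Choose $\sigma\in\mu$, and let $\nu$ be the pair obtained from
$\mu$ by replacing $\sigma$ with $\tau$. Cutting $H$ along $\nu$ leaves a
ball around the arc dual to $\sigma$. A slope disk $\tau'\neq\sigma$ of $\nu$
specifies a rational tangle in this ball, together with an arc dual to
$\tau'$ that joins its two strands.

The passage from $(\mu;\tau)$ to $(\nu;\tau')$ is a \emph{cabling}. It is
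\emph{simple} if $\mu\cup\{\tau\}$ is primitive, which is the case of the
planar $\theta$-curve, and $\tau'$ is not primitive. As in \cite{CM}, a
sequence of cablings from the tunnel of the trivial knot begins with a simple
cabling, applies each later cabling to the knot and tunnel arc produced by
the one before, and is considered up to the action of $\G$.

\begin{proof}[Proof of the Unique Cabling Sequence Theorem~\ref{thm:cabling}]
If $\pi$ is primitive, then the curve $\lambda'$ in the proof of
lemma~\ref{lem:dual} is a longitude of $K_\pi$ that bounds a disk. So a
tunnel $\tau$ of a nontrivial knot is nonprimitive.

Given a sequence of cablings, translate each one by an element of $\G$ so
that it starts where the previous one ended. The successive results
$(\mu_0;\tau_0),\ldots,(\mu_n;\tau_n)$ then form a cabling path. Conversely,
every cabling path gives a sequence of cablings. By
proposition~\ref{prop:principal}, the cabling paths that produce $\tau$ form
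exactly one $\G$-orbit, and they follow its principal path.
\end{proof}

\section{Links and mirror images}
\label{sec:links}

A tunnel of a two-component link is a $\G$-orbit of separating disks. A
separating disk $E$ cuts $H$ into two solid tori, whose meridian disks are
the only nonseparating disks that miss $E$. So $E$ is a separating slope disk
of exactly one pair. Allow the last disk of a cabling path to be separating.
Then $E$ is the last disk of exactly one cabling path: take the shortest path
from $\TT_0$ to that pair, and adjoin $E$.

The calculation in proposition~\ref{prop:simple} applies to separating slope
disks too. It gives them the simple slopes $[p/q]$ with $q$ even, including
$1/0=\infty$ for $c$. The proof of theorem~\ref{thm:parameterization} now
applies as written, with $\tau_0=c$ when $m_0=\infty$. Thus the tunnels of
links correspond bijectively to the parameter sequences in which $q_n$ is
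even, the other $q_i$ are odd, and $m_0\neq[0]$, the value $m_0=\infty$ being
allowed when $n=0$. This is the link version of the theorem in \cite{CM}.

Finally, an orientation-reversing homeomorphism of $(S^3,H)$ preserves
primitivity and the vanishing of linking numbers, and reverses the
orientation of $S$. It therefore takes cabling paths to cabling paths,
negating every $m_i$ and preserving every $s_i$. Tunnels up to arbitrary
homeomorphisms of $S^3$ are thus classified by the same parameters, modulo
simultaneous negation of $m_0,\ldots,m_n$.

\end{document}
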